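\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta_\eps}
\newcommand{\pe}{\Pi_\eps}
\newcommand{\ba}{B^\alpha_{11}(\mO)}
\newcommand{\hk}{(H^\kappa(\mO))^\ast}
\newcommand{\ld}{L^2(\mD)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}

\title{An elementary proof of posterior contraction\\ for Laplace priors in non-linear inverse problems}
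\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agapiou and Wang proved that, in white noise inverse problems with a locally Lipschitz and $\kappa$-smoothing forward map, rescaled Laplace wavelet priors give the posterior contraction rate $\eps^{(2\alpha+2\kappa)/(2\alpha+2\kappa+d)}$ in prediction risk, uniformly over balls of the Besov space $B^\alpha_{11}$. We give a short proof of their theorem. Following Walker's method of summing square roots of prior masses, we round the Laplace coefficients to a grid. With a suitable level-dependent mesh, every property of the prior that is needed follows by summing geometric series, and the likelihood is handled by the Cauchy--Schwarz inequality. No tests, metric entropy bounds, small ball asymptotics or concentration of measure theorems are used. The proof also improves the probability of the exceptional event from polynomially to exponentially small.
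\end{abstract}

\tableofcontents

\section{Introduction}

In a statistical inverse problem one observes a noisy version of $\mG(F)$, where $F$ is an unknown function and $\mG$ is a known map, for instance the non-linear map taking a coefficient of a partial differential equation (PDE) to the solution. When the roughness of $F$ varies across its domain, the Besov spaces $B^\alpha_{11}$ are an appropriate model \cite{DJ98}. The matching priors, introduced in \cite{LSS09}, are wavelet series with independent Laplace coefficients.

Contraction rates for these priors were obtained for direct observations by Agapiou, Dashti and Helin \cite{ADH21}, and for non-linear inverse problems by Agapiou and Wang \cite[Theorem 2.4]{AW24}. The latter proof runs through the `prior mass and testing' scheme of \cite{GGV00} and draws on several substantial results. The prior is controlled by Talagrand's two-level concentration inequality \cite{T94}, Borell's integrability theorem for log-concave measures \cite{B74}, Aurzada's small ball asymptotics \cite{A07} and a decentering inequality from \cite{ADH21}. The tests are built from penalized least squares estimators, whose analysis needs an existence proof, the entropy numbers of Besov embeddings \cite{ET96} and empirical process theory \cite{V01}. One could use generic entropy-based tests instead \cite{GV07}, but the entropy numbers and all four results on the prior would still be needed.

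The same scheme underlies later work on density estimation \cite{G23}, variational posteriors in inverse problems \cite{ZJW25} and intensity estimation \cite{DG26}. Tests are avoided in \cite{DFG24} and \cite{ACE26}, by means which do not apply here. The first paper uses that the posterior is a product measure when $F$ is observed directly, and the upper bounds in the second concern tempered posteriors.

\subsubsection*{Contributions}

We prove Theorem 2.4 of \cite{AW24} without any of the results just listed; see Theorem~\ref{thm:main}. All of its assertions are covered: the rate, the concentration on bounded sets of H\"older spaces, and the uniformity over Besov balls, with no restriction on the growth of the local Lipschitz constants of $\mG$. Apart from elementary probability, the only inputs are textbook facts about wavelets and smooth cut-offs, stated in Appendix~\ref{app}. The conclusion is somewhat stronger than in \cite{AW24}, since it holds for every noise level $0<\eps\le1$ and the exceptional event has exponentially small probability.

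Section~\ref{sec:res} states the theorem and Section~\ref{sec:proofs} proves it, using one lemma about the prior which is established in Section~\ref{sec:prior}.

\subsubsection*{Proof ideas}

The starting point is due to Walker \cite[Theorem 4]{W04}: sieves and tests can be replaced by a partition of the parameter space into small cells, such that the square roots of their prior masses are summable. In Section 6.1 of that paper he proves consistency for Gaussian series priors by using a product grid, over which the sum factorizes. Versions of the criterion that give rates are in \cite{WLP07} and, for non-i.i.d.\ data, in \cite{X08}; a similar condition on code lengths appears earlier in \cite{BC91}. Our Lemma~\ref{lem:gauss} is a white noise form of Walker's bound for a single cell and of the usual lower bound for the normalizing constant \cite[Lemma 8.1]{GGV00}.

What we add is a choice of grid which gives the exact rate and also takes over the other tasks in the proof. Let $\de$ be the target rate and $N=\de^2/\eps^2$. The mesh is fine for roughly the first $N$ coefficients and grows slowly afterwards. Each cell receives a weight $w$, equal to half the $\ell^1$-norm of its centre, and $\sum e^{-w/2}\le e^{CN}$ by an explicit product formula. The weight bounds the prior mass of the cell from above, which replaces Talagrand's inequality and the entropy estimate. It bounds the mass from below, so that the cell containing the truth replaces the small ball and decentering estimates. Finally it bounds the H\"older norm on the cell, which replaces Borell's theorem and lets us apply the local Lipschitz condition.

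\subsubsection*{Outlook}

The contraction rates for the Darcy flow and Schr\"odinger models \cite[Theorems 3.1 and 3.4]{AW24} are deduced there from the general theorem by PDE estimates, and that deduction is unchanged. The results of \cite{AW24} on penalized least squares estimators and on lower bounds for Gaussian priors are separate statements, which we neither use nor reprove. Our argument does not address priors without rescaling, because it is the rescaling which keeps all cells of weight $O(N)$ inside a fixed H\"older ball.

\subsubsection*{Basic notation and function spaces}

Throughout, $\mO\subset\R^d$ is a nonempty bounded domain with smooth boundary. We write $C^b(\mO)$, $H^\kappa(\mO)$ and $\ba$ for the H\"older, Sobolev and Besov spaces. The last consists of the restrictions to $\mO$ of elements of $B^\alpha_{11}(\R^d)$, with the quotient norm. For $F\in L^2(\mO)$,
\[
\norm{F}_{\hk}=\sup\Big\{\Big|\int_\mO F\phi\Big|:\ \norm{\phi}_{H^\kappa(\mO)}\le1\Big\}.
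\]
An unlabelled norm $\norm{\cdot}$ is that of the observation space $\ld$ introduced below. The symbol $\lesssim$ denotes inequality up to a constant factor, which never depends on the noise level, the wavelet level or the cell.

\section{Results for general forward maps}\label{sec:res}

We first recall the setting of \cite[Section 2]{AW24} and then state the theorem.

\subsection{Observation model and Besov-type priors}

Let $\mD\subseteq\R^{d'}$ be a Borel set, $\mV\subseteq L^2(\mO)$ a measurable set and $\mG:\mV\to\ld$ a measurable map. The data are
\begin{equation}\label{eq:model}
Y_\eps=\mG(F)+\eps\W,
\end{equation}
where $\W$ is Gaussian white noise on $\ld$, so that $\W(g)\sim\mathcal N(0,\norm{g}^2)$ depends linearly on $g\in\ld$. We use a version of $\W(g)$ which is jointly measurable in $g$ and the sample point, as obtained by expanding $g$ in an orthonormal basis. The law of $Y_\eps$ is $P^\eps_F$, with expectation $E^\eps_F$. A prior $\Pi$ on $\mV$ gives the posterior
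\begin{equation}\label{eq:bayes}
d\Pi(F|Y_\eps)\ \propto\ \exp\Big(\frac{1}{\eps^2}\langle Y_\eps,\mG(F)\rangle-\frac1{2\eps^2}\norm{\mG(F)}^2\Big)\,d\Pi(F).
\end{equation}

Fix integers $\alpha>d+1$ and $\kappa\ge0$, a compact set $K\subset\mO$, and a function $\chi\in C_c^\infty(\mO)$ equal to $1$ on $K$. For $0<\eps\le1$ put
\begin{equation}\label{eq:rate}
s=\frac{\alpha+\kappa}{d},\qquad \de=\eps^{\frac{2\alpha+2\kappa}{2\alpha+2\kappa+d}},\qquad N=\frac{\de^2}{\eps^2},\qquad\text{so that}\quad N\ge1,\quad\de=N^{-s}.
\end{equation}

Take an orthonormal basis of $L^2(\R^d)$ formed by sufficiently smooth, compactly supported wavelets, with the scaling functions included in the first level. [Regularity greater than $\max(\alpha,\kappa)$ suffices. As in \cite{AW24}, the basis is used to describe the norms of both $B^\alpha_{11}$ and $(H^\kappa)^*$.] Let $\psi_{kl}$, $k\ge1$, $1\le l\le L_k$, be the basis functions of level $k$ whose support meets $\mO$; then $L_k\lesssim2^{dk}$. For a real array $\theta=(\theta_{kl})$ set
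\begin{equation}\label{eq:Ftheta}
U_k\theta=2^{(\frac d2-\alpha)k}\,\chi\sum_{l=1}^{L_k}\theta_{kl}\psi_{kl},\qquad F_\theta=\frac1N\sum_{k=1}^\infty U_k\theta .
\end{equation}

\begin{defin}[Rescaled $B^\alpha_{11}$-Besov prior]
Let $\pi$ be the law under which the $\theta_{kl}$ are independent with density $\frac12e^{-|x|}$. The prior $\pe$ is the law of $F_\theta$ for $\theta\sim\pi$.
\end{defin}

\subsection{Posterior contraction in prediction risk}

The hypotheses are those of \cite[Assumptions 2.2 and 2.3]{AW24}.

\begin{ass}[Ground truth]\label{ass:truth}
The data follow \eqref{eq:model} with $F=F_0$, where $F_0\in\ba\cap\mV$ and $\supp F_0\subseteq K$.
\end{ass}

\begin{ass}[Forward map]\label{ass:G}
For some integer $1\le\beta<\alpha-d$, the set $\mV$ contains $C^\beta_\chi(\mO)=\{F\in C^\beta(\mO):\supp F\subseteq\supp\chi\}$, and for each $R>0$ there is $C_R>0$ such that
\begin{equation}\label{eq:lip}
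\norm{\mG(F_1)-\mG(F_2)}\le C_R\norm{F_1-F_2}_{\hk}
\end{equation}
whenever $F_1,F_2\in C^\beta_\chi(\mO)$ have $C^\beta(\mO)$-norm at most $R$.
\end{ass}

\begin{thm}\label{thm:main}
Let $\mG$ satisfy Assumption~\ref{ass:G}, and let $r,Q>0$ and $1\le b<\alpha-d$. There are constants $L,M>0$ such that, for all $0<\eps\le1$ and all $F_0$ as in Assumption~\ref{ass:truth} with $\norm{F_0}_{\ba}\le r$,
\begin{equation}\label{eq:main}
E^\eps_{F_0}\,\pe\Big(F:\ \norm{\mG(F)-\mG(F_0)}\ge L\de\ \text{ or }\ \norm{F}_{C^b(\mO)}>M\ \Big|\ Y_\eps\Big)\le e^{-Q\de^2/\eps^2}.
\end{equation}
In particular, with the constants corresponding to $Q=2$ and with $\mu=2d/(2\alpha+2\kappa+d)$,
\begin{align}
P^\eps_{F_0}\Big(\pe\big(F:\norm{\mG(F)-\mG(F_0)}\ge L\de\,\big|\,Y_\eps\big)\ge e^{-\de^2/\eps^2}\Big)&\le e^{-\de^2/\eps^2}\le\eps^\mu,\label{eq:AW1}\\
P^\eps_{F_0}\Big(\pe\big(F:\norm{F}_{C^b(\mO)}>M\,\big|\,Y_\eps\big)\ge e^{-\de^2/\eps^2}\Big)&\le e^{-\de^2/\eps^2}\le\eps^\mu.\label{eq:AW2}
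\end{align}
\end{thm}

Theorem 2.4 of \cite{AW24} consists of the bounds \eqref{eq:AW1} and \eqref{eq:AW2}, for small $\eps$ and with a multiple of $\eps^\mu$ on the right, together with their uniformity in $F_0$.

\section{Proofs for Section~\ref{sec:res}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:grid} below provides a set $\Theta$ with $\pi(\Theta)=1$, a countable measurable partition of $\Theta$ into cells $A_m$, and weights $w_m\ge0$, with the following properties. The constant $C$ does not depend on $\eps$, and depends on $F_0$ only through $r$.
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=3.2em]
\item\label{P1} $\sum_m e^{-w_m/2}\le e^{CN}$, and $e^{-CN-2w_m}\le\pi(A_m)\le e^{-w_m}$ for every $m$.
\item\label{P2} If $\theta\in A_m$, then $F_\theta\in C^\beta_\chi(\mO)$ and $\norm{F_\theta}_{C^a(\mO)}\le C(1+w_m/N)$ for $a\in\{\beta,b\}$.
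\item\label{P3} If $\theta,\theta'\in A_m$, then $\norm{F_\theta-F_{\theta'}}_{\hk}\le C\de$.
\item\label{P4} $F_0=F_{\theta^0}$ for some $\theta^0$ in a cell $A_{m^0}$ with $w_{m^0}\le CN$.
\end{enumerate}
For $\theta\in\Theta$ and measurable $A\subseteq\Theta$, define
\begin{equation}\label{eq:Z}
g_\theta=\frac{\mG(F_\theta)-\mG(F_0)}{\eps},\qquad Z(A)=\int_A e^{\W(g_\theta)-\frac12\norm{g_\theta}^2}\,d\pi(\theta).
\end{equation}
Substituting $Y_\eps=\mG(F_0)+\eps\W$ in \eqref{eq:bayes} shows that the posterior probability in \eqref{eq:main} equals $Z(B)/Z(\Theta)$, where
\[
B=\big\{\theta\in\Theta:\ \norm{g_\theta}^2\ge L^2N\ \text{ or }\ \norm{F_\theta}_{C^b(\mO)}>M\big\}.
\]
For any $T>0$, property \ref{P2} allows us to apply \eqref{eq:lip} with $R=C(1+T)$ on all cells of weight at most $TN$. By \ref{P3}, with $D_T=(C\,C_R)^2$,
\begin{equation}\label{eq:diam}
\norm{g_\theta-g_{\theta'}}^2\le D_TN\qquad\text{if }\theta,\theta'\in A_m\text{ and }w_m\le TN.
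\end{equation}

\medskip\noindent\textbf{Step 1: the denominator.}
Since $g_{\theta^0}=0$, \ref{P4} and \eqref{eq:diam} give $\norm{g_\theta}^2\le D_CN$ on $A_{m^0}$, and \ref{P1} gives $\pi(A_{m^0})\ge e^{-3CN}$. By \eqref{eq:lower} of Lemma~\ref{lem:gauss} below,
\begin{equation}\label{eq:den}
\E[Z(\Theta)^{-1}]\le\E[Z(A_{m^0})^{-1}]\le e^{(3C+D_C)N}.
\end{equation}

\medskip\noindent\textbf{Step 2: the numerator.}
For $T>0$ to be fixed in Step 3, set
\[
M=C(1+T),\qquad L^2=D_T+2T.
\]
Consider a cell with $w_m\le TN$. By \ref{P2} we have $\norm{F_\theta}_{C^b(\mO)}\le M$ on $A_m$, and therefore $\norm{g_\theta}^2\ge L^2N$ on $B\cap A_m$. Apply \eqref{eq:upper} of Lemma~\ref{lem:gauss} with $v=g_{\theta'}$ for an arbitrary $\theta'\in A_m$. By \eqref{eq:diam} and \ref{P1},
\[
\E\sqrt{Z(B\cap A_m)}\le\sqrt{\pi(A_m)}\;e^{(D_T-L^2)N/8}\le e^{-w_m/2}\,e^{-TN/4}.
\]
For the union $A_*$ of all the other cells, \eqref{eq:upper} with $v=0$ and \ref{P1} give
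\[
\Big(\E\sqrt{Z(A_*)}\Big)^2\le\pi(A_*)\le\sum_{m:\,w_m>TN}e^{-w_m}\le e^{(C-T/2)N}.
\]
As the square root is countably subadditive, adding these bounds and using \ref{P1} yields
\begin{equation}\label{eq:num}
\E\sqrt{Z(B)}\le2e^{(C-T/4)N}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
The ratio $Z(B)/Z(\Theta)$ lies in $[0,1]$, so it is at most its cube root. By H\"older's inequality, \eqref{eq:den} and \eqref{eq:num},
\[
\E\frac{Z(B)}{Z(\Theta)}\le\Big(\E\sqrt{Z(B)}\Big)^{2/3}\Big(\E[Z(\Theta)^{-1}]\Big)^{1/3}\le\Big(4e^{(5C+D_C-T/2)N}\Big)^{1/3}.
\]
Neither $C$ nor $D_C$ depends on $T$, and $4\le e^{2N}$. The choice $T=2(2+5C+D_C+3Q)$ therefore proves \eqref{eq:main}. The bounds \eqref{eq:AW1} and \eqref{eq:AW2} follow from Markov's inequality and $e^{-N}\le1/N=\eps^\mu$. \qed

\subsection{An auxiliary result for integrated likelihood ratios}

\begin{lem}\label{lem:gauss}
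Let $Z$ be as in \eqref{eq:Z}. For all measurable $A\subseteq\Theta$ and all $v\in\ld$,
\begin{equation}\label{eq:upper}
\Big(\E\sqrt{Z(A)}\Big)^2\le\int_A\exp\Big(\frac{\norm{g_\theta-v}^2-\norm{g_\theta}^2}{4}\Big)\,d\pi(\theta).
\end{equation}
If $\pi(A)>0$, then also
\begin{equation}\label{eq:lower}
\E[Z(A)^{-1}]\le\frac1{\pi(A)^2}\int_Ae^{\norm{g_\theta}^2}\,d\pi(\theta).
\end{equation}
\end{lem}

\begin{proof}
Both parts use Tonelli's theorem and the identity $\E e^{\W(g)}=e^{\norm{g}^2/2}$. By the Cauchy--Schwarz inequality for $\E$,
\[
\Big(\E\sqrt{Z(A)}\Big)^2\le\E\big[Z(A)e^{-\W(v)/2}\big]\;\E\big[e^{\W(v)/2}\big]=\int_Ae^{\frac14\norm{v}^2-\frac12\langle g_\theta,v\rangle}\,d\pi(\theta),
\]
which is \eqref{eq:upper}. By the Cauchy--Schwarz inequality for $\pi$,
\[
\frac{\pi(A)^2}{Z(A)}\le\int_Ae^{-\W(g_\theta)+\frac12\norm{g_\theta}^2}\,d\pi(\theta),
\]
and taking expectations gives \eqref{eq:lower}.
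\end{proof}

\section{Regularity and discretization of Besov priors}\label{sec:prior}

It remains to construct the partition. The wavelets enter only through the following routine estimates, which are checked in Appendix~\ref{app}:
\begin{align}
\norm{U_k\theta}_{C^a(\mO)}&\lesssim2^{(d-\alpha+a)k}\max_l|\theta_{kl}|\qquad(1\le a\le\alpha),\label{eq:W1}\\
\norm{U_k\theta}_{\hk}&\lesssim2^{(d-\alpha-\kappa)k}\max_l|\theta_{kl}|,\label{eq:W2}\\
\sum_{k,l}2^{(\alpha-\frac d2)k}|\langle F_0,\psi_{kl}\rangle|&\lesssim\norm{F_0}_{\ba}.\label{eq:W3}
\end{align}

\begin{lem}[Grid]\label{lem:grid}
In the setting of Theorem~\ref{thm:main}, there are countably many disjoint measurable sets $A_m$ whose union $\Theta$ has $\pi(\Theta)=1$, and weights $w_m\ge0$, such that \ref{P1}--\ref{P4} hold with a constant $C$ that is independent of $\eps$ and depends on $F_0$ only through $r$.
\end{lem}

\begin{proof}
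Let $\eta=(\alpha-d-\max(\beta,b))/(2d)$, so that $0<2\eta<s-1$. Define the mesh $h_k$ by
\[
t_k=\frac{2^{dk}}{N},\qquad h_k=\begin{cases}t_k^{\,s}&\text{if }t_k\le1,\\ t_k^{\,\eta}&\text{if }t_k>1.\end{cases}
\]
Since $(t_k)$ is a geometric sequence, for all $p,q>0$ and regardless of $N$,
\begin{equation}\label{eq:geo}
\sum_k\min(t_k^{\,p},t_k^{-q})\le\frac1{1-2^{-dp}}+\frac1{1-2^{-dq}}.
\end{equation}
Let $m=(m_{kl})$ range over the countable set of integer arrays with finitely many non-zero entries, and put
\[
A_m=\big\{\theta:\ -h_k\le\theta_{kl}-2m_{kl}h_k<h_k\ \text{ for all }k,l\big\},\qquad w_m=\sum_{k,l}|m_{kl}|h_k.
\]
These cells are disjoint. Their union $\Theta$ contains every $\theta$ such that $|\theta_{kl}|<h_k$ for all but finitely many $(k,l)$. Moreover,
\begin{equation}\label{eq:cell}
|m_{kl}|h_k\le|\theta_{kl}|\le2w_m+h_k\qquad\text{for }\theta\in A_m.
\end{equation}

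\medskip\noindent\emph{Proof of} \ref{P1}.
Summing a geometric series in each coordinate gives
\[
S:=\sum_me^{-w_m/2}=\prod_{k,l}\sum_{j\in\Z}e^{-|j|h_k/2}=\prod_{k,l}\coth(h_k/4).
\]
The function $\log\coth(h/4)$ grows logarithmically as $h\to0$ and decays exponentially as $h\to\infty$. It is thus $\lesssim h^{-1/(2s)}$ for $h\le1$ and $\lesssim h^{-2/\eta}$ for $h>1$. As $L_k\lesssim Nt_k$, we obtain from \eqref{eq:geo} that
\[
\log S\lesssim N\sum_k\min(t_k^{1/2},t_k^{-1})\lesssim N.
\]
The first inequality in \eqref{eq:cell} and the identity $\pi(|\theta_{kl}|\ge x)=e^{-x}$, $x\ge0$, give $\pi(A_m)\le e^{-w_m}$. In the other direction, by the triangle inequality and $1-e^{-h}\ge\tanh(h/4)$,
\[
\pi(A_m)=\prod_{k,l}\frac12\int_{-h_k}^{h_k}e^{-|2m_{kl}h_k+x|}\,dx\ \ge\ e^{-2w_m}\prod_{k,l}(1-e^{-h_k})\ \ge\ \frac{e^{-2w_m}}{S}.
\]
This proves \ref{P1}. Since the last product is positive, $\sum_{k,l}\pi(|\theta_{kl}|\ge h_k)=\sum_{k,l}e^{-h_k}$ is finite, and $\pi(\Theta)=1$ by the Borel--Cantelli lemma.

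\medskip\noindent\emph{Proof of} \ref{P2}.
For $a\in\{\beta,b\}$ we have $d-\alpha+a\le-2d\eta$, and $h_k\le t_k^{\,\eta}\le2^{d\eta k}$. Hence for $\theta\in A_m$, by \eqref{eq:W1} and \eqref{eq:cell},
\[
\frac1N\sum_k\norm{U_k\theta}_{C^a(\mO)}\lesssim\frac1N\sum_k2^{-2d\eta k}\big(2w_m+2^{d\eta k}\big)\lesssim1+\frac{w_m}N.
\]
So the series defining $F_\theta$ converges in $C^a(\mO)$ and obeys the required bound. Each of its terms is supported in $\supp\chi$.

\medskip\noindent\emph{Proof of} \ref{P3}.
If $\theta,\theta'\in A_m$, then $|\theta_{kl}-\theta'_{kl}|\le2h_k$. Since $2^{(d-\alpha-\kappa)k}=(Nt_k)^{1-s}$ and $1-s+\eta<-\eta$, the bounds \eqref{eq:W2} and \eqref{eq:geo} yield
\[
\norm{F_\theta-F_{\theta'}}_{\hk}\lesssim N^{-s}\sum_kt_k^{1-s}h_k\le\de\sum_k\min(t_k,t_k^{-\eta})\lesssim\de.
\]

\medskip\noindent\emph{Proof of} \ref{P4}.
Let $\theta^0_{kl}=N2^{(\alpha-\frac d2)k}\langle F_0,\psi_{kl}\rangle$. Then $F_{\theta^0}=\chi F_0=F_0$, and $\sum_{k,l}|\theta^0_{kl}|\lesssim rN$ by \eqref{eq:W3}. As $\theta^0$ is bounded and $h_k\to\infty$, it lies in some cell $A_{m^0}$. By \eqref{eq:cell}, $w_{m^0}\le\sum_{k,l}|\theta^0_{kl}|\lesssim rN$.
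\end{proof}

\appendix
\section{Some facts about wavelets}\label{app}

We use two standard facts. First, an orthonormal basis of compactly supported wavelets of regularity greater than $\max(\alpha,\kappa)$ satisfies
\begin{equation}\label{eq:char}
\sum_{k,l}2^{2\kappa k}\langle f,\psi_{kl}\rangle^2\lesssim\norm{f}^2_{H^\kappa(\R^d)},\qquad\sum_{k,l}2^{(\alpha-\frac d2)k}|\langle f,\psi_{kl}\rangle|\lesssim\norm{f}_{B^\alpha_{11}(\R^d)};
\end{equation}
see \cite{M92} or \cite[Section 4.3]{GN16}. Second, multiplication by $\chi$ is bounded on $B^\alpha_{11}(\R^d)$ \cite[Section 2.8]{T83}. By the product rule it is also bounded on $C^a$, and from $H^\kappa(\mO)$ to $H^\kappa(\R^d)$.

\begin{proof}[Proof of \eqref{eq:W1}--\eqref{eq:W3}]
Write $\sum_l\theta_{kl}\psi_{kl}=2^{dk/2}u(2^k\,\cdot)$. Here $u$ is a linear combination, with coefficients $\theta_{kl}$, of lattice translates of finitely many fixed, compactly supported $C^\alpha$ functions. Their supports have bounded overlap, so $\norm{u}_{C^a(\R^d)}\lesssim\norm{u}_{C^\alpha(\R^d)}\lesssim\max_l|\theta_{kl}|$. The dilation multiplies the $C^a$-norm by at most $2^{ak}$, which gives \eqref{eq:W1}.

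If $\norm{\phi}_{H^\kappa(\mO)}\le1$, the Cauchy--Schwarz inequality and \eqref{eq:char} give
\[
\Big|\sum_l\theta_{kl}\langle\psi_{kl},\chi\phi\rangle\Big|\lesssim L_k^{1/2}\,2^{-\kappa k}\max_l|\theta_{kl}|,
\]
and \eqref{eq:W2} follows from $L_k\lesssim2^{dk}$.

Finally, let $f\in B^\alpha_{11}(\R^d)$ be any extension of $F_0$. Since $\supp F_0\subseteq K$, the function $\chi f$ is the extension of $F_0$ by zero. Applying \eqref{eq:char} to $\chi f$ and taking the infimum over $f$ gives \eqref{eq:W3}.
\end{proof}

\end{document}
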